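# Classification of General Perceptual Manifolds by Nonlinear Readouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Lee and Sompolinsky gave a formula for the number of randomly labeled object manifolds that a linear readout can separate. We extend it to nonlinear readouts and prove the extension without replicas. For manifolds of any compact shape in $N$ dimensions, polynomials of degree $k$ separate up to $\alpha N^k/k!$ manifolds. Here $1/\alpha$ is the mean squared distance from a Gaussian form to the cone of forms that are nonnegative on the shape. We also find the exact capacity after a layer of $n$ random nonlinear neurons whenever $N^{k-1}\ll n\ll N^k$. The capacity per neuron is a staircase in $\log n/\log N$, and each step depends only on the Hermite components of the activation of degree at least $k$. Both results follow from a universality theorem that covers every nonnegative margin and requires correct classification of every point of every manifold.

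## I. INTRODUCTION

An object can appear in many poses, sizes and lighting conditions, and each view evokes a different pattern of neural activity. The patterns belonging to one object form its perceptual manifold. A downstream circuit recognizes objects invariantly when it gives a single answer on the whole of each manifold. A basic measure of a representation is therefore the number of randomly labeled manifolds that a readout can separate.

For isolated points, Cover [2] showed that the answer is two per adjustable weight, after any preprocessing that leaves the points in general position. Gardner [3] added a margin. Chung, Lee and Sompolinsky [1] used the replica method to find the capacity of a linear readout for manifolds of arbitrary shape. Their theory has since been extended to correlated manifolds [4,5], to regression [6], and to linear readouts gated by a context [7]. In the linear Gaussian model, their formula can be proved with Gordon's inequality [10–12], and we claim no novelty for that case.

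Reference [1] proposes nonlinear maps as a remedy when the load exceeds the linear capacity. Expansion layers and kernels were explored in [8,9], but we know of no exact capacity formula for general manifolds in these settings. Cover's argument does not apply, because separability now depends on shape and the nonlinearity changes the shape. The transformed manifolds are non-Gaussian, have dependent coordinates, and may span unboundedly many dimensions. Existing Gaussian equivalence theorems treat finite samples of points [13–18], or equality constraints as in ellipsoid fitting [19]. They do not decide whether a continuum of inequalities per object can be met exactly.

Our results are as follows.

- We define the capacity of a kernel on a shape and prove that it is the sharp separability threshold for a broad class of feature maps (Sec. III). We do not assume that projections of the features are approximately Gaussian.
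- We obtain the capacity of polynomial readouts of every degree, for every compact shape and margin (Sec. IV A). Degree one is the formula of [1].
- We obtain the capacity after a random layer with any non-affine Lipschitz activation, at all widths between consecutive integer powers of $N$ (Sec. IV B).
- We evaluate the formula for subspaces, ellipsoids, point clouds and small manifolds (Sec. V). For example, quadrics separate asymptotically $2N^2/[(D+1)(D+2)]$ entire affine subspaces of dimension $D$, and no more.

The appendices contain the proofs.

## II. MODEL OF MANIFOLDS AND READOUTS

**Manifolds.** Fix a compact shape $\mathcal S\subset\mathbb R^m$. The $P$ manifolds are

$$M^\mu=\{U^\mu S:\ S\in\mathcal S\}\subset\mathbb R^N,\qquad \mu=1,\dots,P,$$

where the $N\times m$ matrices $U^\mu$ have independent standard Gaussian entries. The labels $y^\mu=\pm1$ are independent and uniform. Up to an overall factor $\sqrt N$, the model of [1] is the case $m=D+1$ and $S=(s,1)$.

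**Readouts.** A readout class is an $n$-dimensional linear space of functions on $\mathbb R^N$. It carries the norm $\|f\|^2=\mathbb E f(x)^2$, where $x$ is standard Gaussian. The manifolds are *separable with margin* $\kappa\ge0$ if some $f$ with $\|f\|=1$ satisfies $y^\mu f\ge\kappa$ on every $M^\mu$. For linear functions this is the normalization of [1]. At $\kappa=0$ the choice of norm is irrelevant.

Choose an orthonormal basis $f_1,\dots,f_n$ and put $\phi^\mu(S)=(f_j(U^\mu S))_{j\le n}$. Separability then asks for a unit vector $a\in\mathbb R^n$ with

$$y^\mu\,a\cdot\phi^\mu(S)\ge\kappa\qquad\text{for all }\mu\le P,\ S\in\mathcal S. \tag{1}$$

**Capacity.** Let $n\to\infty$ with $P/n\to\alpha\in(0,\infty)$ and $\mathcal S$ fixed. The capacity is $\alpha_*$ if the probability that (1) is solvable tends to one for $\alpha<\alpha_*$ and to zero for $\alpha>\alpha_*$.

We write $|\cdot|$ for the Euclidean norm, $\|A\|$ for the operator norm, $\|Y\|_p$ for the $L^p$ norm, and $[t]_+=\max(t,0)$.

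## III. CAPACITY THEORY

### A. The capacity of a kernel

Let $K$ be a positive semidefinite kernel on $\mathcal S$, and let $T$ be a continuous centered Gaussian process with covariance $K$. For a probability measure $\nu$ on $\mathcal S$, put $\|\nu\|_K^2=\iint K\,d\nu\,d\nu$. We assume

$$e_0:=\min_\nu\|\nu\|_K^2>0, \tag{2}$$

which says that the lifted shape can be separated from the origin. Define

$$\alpha_K^{-1}(\kappa)=\mathbb E\,\max_\nu\frac{\big[\kappa-\int T\,d\nu\big]_+^2}{\|\nu\|_K^2}. \tag{3}$$

For $K(S,S')=S\cdot S'$ only the barycenter of $\nu$ matters. The optimal barycenter is the anchor point of [1], and (3) is the capacity formula found there. For nonlinear kernels, the anchor point is replaced by an *anchor measure*.

The ratio in (3) is weakly continuous in $\nu$ and is bounded by $(\kappa+\max|T|)^2/e_0$. Hence $\alpha_K$ is continuous in $\kappa$. Along increasing finite subsets of $\mathcal S$ with dense union, the capacities decrease to $\alpha_K$.

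### B. Universality

For each $n$, let $\phi:\mathcal S\to\mathbb R^n$ be a random continuous map, and let the $\phi^\mu$ be independent copies of it, independent of the labels. We use four hypotheses, with constants that do not depend on $n$.

**(H1) Moments.** For all $p\ge2$, $a\in\mathbb R^n$ and $S,S'\in\mathcal S$,

$$\|a\cdot\phi(S)\|_p\le C_p|a|,\qquad \|a\cdot(\phi(S)-\phi(S'))\|_p\le C_p|a|\,|S-S'|.$$

**(H2) Self-averaging.** There is $c>0$ such that, for all $p\ge 2$, $S,S'$ and $\|A\|\le1$, the variable $Y=\phi(S)^\top A\phi(S')$ satisfies $\|Y-\mathbb EY\|_p\le C_pn^{1-c}$.

**(H3) Isotropy in most directions.** For each $S,S'$, the matrix $\mathbb E\,\phi(S)\phi(S')^\top-K(S,S')I$ has nuclear norm $o(n)$.

**(H4) No silent direction.** There are a finite set $\mathcal S_*\subset\mathcal S$ and $c>0$ such that $\max_{S\in\mathcal S_*}\mathbb E(a\cdot\phi(S))^2\ge c|a|^2$ for all $a$.

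By (H1) and (H3), $\mathbb E(T(S)-T(S'))^2\le C|S-S'|^2$, so $T$ does have a continuous version.

**Theorem 1.** *Assume (H1)–(H4) and (2). For every $\kappa\ge0$, the capacity of problem (1) is $\alpha_K(\kappa)$. Below capacity, all the inequalities can be made strict.*

The proof is in Appendices A–D. An individual projection $a\cdot\phi$ can be far from Gaussian, as the quadratic feature $x_1^2-1$ shows. We prove Gaussianity only for the field of the *optimal* readout, using the symmetry of the labels. This gives approximate separation on a finite net. A bound on sparse combinations of manifold points then gives exact separation of the continuous manifolds.

## IV. NONLINEAR READOUTS

### A. Polynomials

A *form* is a homogeneous polynomial. Forms of degree $k$ on $\mathbb R^N$ span a space of dimension $n\sim N^k/k!$.

**Theorem 2.** *Fix $k\ge1$ and put $K(S,S')=(S\cdot S')^k$. Let $\mathcal S$ be any compact shape satisfying (2). Then forms of degree $k$ have capacity $\alpha_K(\kappa)$ for every $\kappa\ge0$. At $\kappa=0$, the class of all polynomials of degree at most $k$ has the same capacity.*

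Every shape in the model of [1] satisfies (2) with $e_0\ge1$, because its last coordinate equals one. By duality for the distance to a convex set, (3) becomes

$$\alpha_K^{-1}(\kappa)=\mathbb E\,\min_V\big\{\|V-\mathbf T\|_F^2:\ \langle V,S^{\otimes k}\rangle\ge\kappa\ \text{ for all }S\in\mathcal S\big\}. \tag{4}$$

Here $V$ ranges over symmetric $k$-tensors on $\mathbb R^m$, and $\mathbf T$ is a standard Gaussian element of that space. The proof is in Appendix E.

### B. Random layers

Let $\sigma$ be Lipschitz and not affine. Expand it as $\sigma=\sum_\ell c_\ell h_\ell$ in orthonormal Hermite polynomials. Infinitely many $c_\ell$ are nonzero, and $\sum\ell c_\ell^2<\infty$. Draw $w_1,\dots,w_n$ independently and uniformly from the unit sphere, and consider the readouts $\sum_jb_j\sigma(w_j\cdot x)$.

We take $\mathcal S$ in the open hemisphere $\{|S|=1,\ S_m>0\}$, so that all inputs have the same intensity. For ReLU at zero margin this is no restriction on the model of [1], since inputs can be rescaled without changing signs.

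**Theorem 3.** *Fix $k\ge1$, and suppose that $n/N^{k-1}\to\infty$ and $n/N^k\to0$. For every compact $\mathcal S$ in the open hemisphere and every $\kappa\ge0$, the capacity per neuron is $\alpha_{K_k}(\kappa)$, where*

$$K_k(S,S')=\frac{\sum_{\ell\ge k}c_\ell^2\,(S\cdot S')^\ell}{\sum_{\ell\ge k}c_\ell^2}. \tag{5}$$

The proof is in Appendix F.

The normalized Gram matrix of a single manifold in the hidden layer converges to the full kernel $\sum_{\ell\ge0}c_\ell^2(S\cdot S')^\ell$. Inserting that shape into the linear theory nevertheless gives the wrong capacity in general. The components of degree below $k$, taken over all manifolds, occupy only $O(N^{k-1})=o(n)$ directions. These directions dominate none of the counting, however much variance they carry. The same splitting of a kernel produces staircases in regression [20]. In separation of random labels it is invisible for points, whose zero-margin capacity is always two.

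## V. EXAMPLES

**Entire subspaces.** Take $k=2$, $\kappa=0$, and let $\mathcal S$ be the unit sphere in $\mathbb R^{D+1}$. Then $e_0\ge1/(D+1)$, and the feasible set in (4) is the positive semidefinite cone. On average, half of $\|\mathbf T\|_F^2$ comes from negative eigenvalues, so $\alpha_K^{-1}=(D+1)(D+2)/4$.

A quadratic form is nonnegative on a linear subspace exactly when it is nonnegative on an affine subspace that spans it and has codimension one in it. Thus quadratic forms separate random $D$-dimensional affine subspaces up to the sharp threshold

$$P\sim\frac{2N^2}{(D+1)(D+2)}.$$

The corresponding linear threshold is $2N/(2D+1)$ [1].

**Ellipsoids.** Let $\mathcal S=\{(s,1):\sum s_i^2/R_i^2\le1\}$ and $J=\operatorname{diag}(-R_1^{-2},\dots,-R_D^{-2},1)$. By the S-lemma [27], a symmetric matrix $V$ gives a nonnegative form on $\mathcal S$ exactly when $V\succeq\tau J$ for some $\tau\ge0$. The quadratic capacity is therefore

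$$\alpha_K^{-1}(0)=\mathbb E\,\min_{\tau\ge0}\ \sum_i\big[-\lambda_i(\mathbf T-\tau J)\big]_+^2,$$

where the $\lambda_i$ are eigenvalues.

**Point clouds.** For $q$ distinct points in the open hemisphere, the kernel matrices of Theorems 2 and 3 tend to the identity as $k\to\infty$. The zero-margin capacity then tends to $2/q$, the value for unrelated points. By monotonicity in the shape, the capacity per weight of every infinite manifold tends to zero.

**Scaling regime.** On the unit sphere, both kernels have the form $\sum p_\ell(S\cdot S')^\ell$ with $(p_\ell)$ a probability vector. Put $\bar\ell=\sum\ell p_\ell$. Consider shapes, in any dimensions, whose diameters tend to zero while $\mathbb E\max_S g\cdot S\to\omega$ for a standard Gaussian $g$. The quantity $\omega$ is half the Gaussian mean width, the effective margin of [1]. Then

$$\alpha_K(\kappa)\to\alpha_0\big(\kappa+\omega\sqrt{\bar\ell}\,\big), \tag{6}$$

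where $\alpha_0^{-1}(\kappa)=\mathbb E[\kappa-t]_+^2$, with $t$ standard normal, is Gardner's inverse capacity.

To see this, note that the denominator in (3) tends to one uniformly, and that $\mathbb E(T(S)-T(S'))^2=(\bar\ell+o(1))|S-S'|^2$. Fix a base point $S^0$. The Sudakov–Fernique inequality, applied in both directions, and Gaussian concentration give $\max_S(T(S^0)-T(S))\to\omega\sqrt{\bar\ell}$ in $L^2$. Since $T(S^0)$ is standard normal, (6) follows.

A polynomial readout of degree $k$ thus enlarges small manifolds by the factor $\sqrt k$. For ReLU, $c_0^2=1/(2\pi)$, $c_1^2=1/4$, $c_2^2=1/(4\pi)$, $c_3=0$, and $\sum c_\ell^2=\sum\ell c_\ell^2=1/2$. The first steps of the staircase are:

| Width | $\bar\ell$ |
|---|---|
| $1\ll n\ll N$ | $\pi/(\pi-1)\approx1.47$ |
| $N\ll n\ll N^2$ | $\pi/(\pi-2)\approx2.75$ |
| $N^2\ll n\ll N^3$ | $(\pi-2)/(\pi-3)\approx8.06$ |

The full ReLU kernel would give $\bar\ell=1$ at every width.

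## VI. SUMMARY AND DISCUSSION

**Summary.** The single formula (3) gives the capacity of linear readouts, polynomial readouts and random nonlinear layers. Only the kernel changes.

**Applications.** Expanding a representation increases the number of separable objects. However, $\bar\ell\ge k$ on the $k$th step, and $\bar\ell$ is nondecreasing in $k$. By (6), a random layer cannot improve the capacity per neuron of small manifolds. Equation (5) supplies a baseline against which learned untangling can be measured.

**Limitations.** Theorem 3 does not cover the boundary widths $n\asymp N^k$, where (H3) can fail, or discontinuous activations. The shape is fixed as $N\to\infty$, the manifolds are independent, and the labels are balanced. We give no rate of convergence.

## APPENDIX A: GAUSSIAN MANIFOLDS

In the appendices, "w.h.p." means with probability tending to one. Constants $C,c$ do not depend on $n$. Standard inequalities used by name can be found in [26].

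In Appendices A and B, fix points $S_1,\dots,S_r\in\mathcal S$. Let $K$ also denote their $r\times r$ kernel matrix, and let $\alpha_r(\kappa)$ be their capacity (3). Put

$$z_i^\mu=y^\mu\phi^\mu(S_i),\qquad L_\kappa(a)=\sum_{\mu,i}[\kappa-a\cdot z_i^\mu]_+^2.$$

In the *Gaussian model*, each block $(z_1^\mu,\dots,z_r^\mu)$ is replaced by an $n\times r$ matrix with independent $N(0,K)$ rows.

**Lemma 1.** *In the Gaussian model, the following hold w.h.p.*

*(a) If $\alpha<\alpha_r(\kappa)$, then $L_\kappa(a)=0$ for some unit vector $a$.*

*(b) If $\alpha>\alpha_r(\kappa)$, then $L_{\kappa|a|}(a)\ge cn|a|^2$ for all $a$.*

*Proof.* Gordon's inequality [10] concerns compactly indexed families of unit vectors $u_\xi,v_\eta$, a continuous function $\psi$, and independent standard Gaussian $G,g,h$. It states that

$$\mathbb E\min_\xi\max_\eta\{u_\xi^\top Gv_\eta+\psi(\xi,\eta)\}\ge\mathbb E\min_\xi\max_\eta\{g\cdot u_\xi+h\cdot v_\eta+\psi(\xi,\eta)\}.$$

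Let $\lambda$ range over the nonnegative $P\times r$ arrays with $\sum_\mu(\lambda^\mu)^\top K\lambda^\mu=1$. By (2), $|\lambda|^2\le1/e_0$. We can write $\sum\lambda_i^\mu z_i^\mu=Gv_\lambda$, where $v_\lambda=(K^{1/2}\lambda^\mu)_\mu$ is a unit vector. Define

$$Z_+=\min_{|a|=1}\max_\lambda\{\kappa|\lambda|_1-a^\top Gv_\lambda\},\qquad Z_-=\min_\lambda\max_{|a|=1}\{a^\top Gv_\lambda-\kappa|\lambda|_1\}.$$

Outside an event of probability at most $2^{-P}$, the quantity $\max_\lambda\{\kappa|\lambda|_1-h\cdot v_\lambda\}$ is the square root of a sum of $P$ independent copies of the maximum in (3). Its mean is therefore $\sqrt{P/\alpha_r(\kappa)}+o(\sqrt n)$. Gordon's inequality gives

$$\mathbb EZ_\pm\ge\pm\big(\sqrt{P/\alpha_r(\kappa)}-\sqrt n\big)-o(\sqrt n).$$

Both $Z_\pm$ are 1-Lipschitz in $G$, so their variances are at most one.

In case (a), $Z_->0$ w.h.p. The convex hull of the $z_i^\mu$ is then farther than $\kappa$ from the origin, and the direction of its nearest point separates. In case (b), $Z_+\ge c\sqrt n$ w.h.p. Cauchy–Schwarz gives $L_\kappa(a)\ge e_0Z_+^2$ for unit $a$, and homogeneity gives the claim. ∎

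## APPENDIX B: CAVITY COMPARISON

**Lemma 2.** *Let each $\ell_\mu$ belong to a fixed finite collection of convex functions on $\mathbb R^r$ with Lipschitz gradient. Put*

$$F=\min_a\Big\{\frac n2|a|^2+\sum_\mu\ell_\mu(a\cdot z_1^\mu,\dots,a\cdot z_r^\mu)\Big\},$$

*and let $F^G$ be the same quantity in the Gaussian model. Under (H1)–(H3), $(F-F^G)/n\to0$ in probability.*

The leave-one-out expansion below follows the method of [21]. Gaussian fluctuations of minimizers, as a source of Gaussian fields, are studied in [22].

*Proof.* Convolving $\ell_\mu$ with a Gaussian of variance $\varepsilon^2$ changes it uniformly by at most $C\varepsilon^2$. We may therefore assume that its second and third derivatives are bounded.

Put $X_\mu=n^{-1/2}(z_1^\mu,\dots,z_r^\mu)$. Then $F$ is the minimum of the 1-strongly convex function

$$\mathcal L(\vartheta)=\tfrac12|\vartheta|^2+\sum_\mu\ell_\mu(X_\mu^\top\vartheta).$$

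Call the minimizer $\theta$. We consider *mixed systems*, in which each block is either original or Gaussian. All estimates are uniform over such systems.

Write $Y=\mathcal O(s)$ if $\||Y|\|_p\le C_ps$ for every $p$. For both types of block, the hypotheses give $X_\mu=\mathcal O(1)$ and

$$X_\mu^\top u=\mathcal O(sn^{-1/2})\quad\text{if }u=\mathcal O(s)\text{ is independent of }X_\mu, \tag{B1}$$

$$\sup_{\|A\|\le1}\mathbb E\big\|X_\mu^\top AX_\mu-n^{-1}(\operatorname{tr}A)K\big\|\to0. \tag{B2}$$

The blocks are independent and symmetric in law. Strong convexity and Khintchine's inequality give

$$|\theta|\le\Big|\sum_\mu X_\mu\nabla\ell_\mu(0)\Big|=\mathcal O(n^{1/2}).$$

For $\mathbf X=(X_1,\dots,X_P)$, (B1) gives $\|\mathbf X\|^4\le\sum_{\mu,\nu}\|X_\mu^\top X_\nu\|_F^2=\mathcal O(n)$.

**Step 1: adding one manifold.** Remove block $\mu$. Let $F^\mu$ and $\theta^\mu$ be the resulting minimum and minimizer, and let $H\succeq I$ be the Hessian there. Put $h=X_\mu^\top\theta^\mu=\mathcal O(1)$ and $\chi=X_\mu^\top H^{-1}X_\mu$.

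Let $\Delta_\mu$ minimize $\frac12\Delta^\top H\Delta+\ell_\mu(h+X_\mu^\top\Delta)$. The minimum value is

$$\mathcal M(\chi,h)=\min_{\zeta\in\mathbb R^r}\big\{\tfrac12|\zeta|^2+\ell_\mu(h+\chi^{1/2}\zeta)\big\},$$

which is continuous in $(\chi,h)$ and is $\mathcal O(1)$. By strong convexity, $\Delta_\mu=\mathcal O(1)$. Also $\Delta_\mu=H^{-1}X_\mu b$, with $b=-\nabla\ell_\mu(h+X_\mu^\top\Delta_\mu)=\mathcal O(1)$. By (B1),

$$u\cdot\Delta_\mu=\mathcal O(sn^{-1/2})\quad\text{if }u=\mathcal O(s)\text{ is a function of the other blocks}. \tag{B3}$$

In particular, $X_\nu^\top\Delta_\mu=\mathcal O(n^{-1/2})$ for $\nu\ne\mu$. Taylor expansion gives

$$\nabla\mathcal L(\theta^\mu+\Delta_\mu)=\sum_{\nu\ne\mu}X_\nu\varrho_\nu,\qquad |\varrho_\nu|\le C|X_\nu^\top\Delta_\mu|^2=\mathcal O(n^{-1}).$$

This gradient has norm at most $\|\mathbf X\|\,\mathcal O(n^{-1/2})=\mathcal O(n^{-1/4})$. Similarly, $\mathcal L(\theta^\mu+\Delta_\mu)=F^\mu+\mathcal M+\mathcal O(n^{-1/2})$. Strong convexity now gives

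$$\theta=\theta^\mu+\Delta_\mu+\mathcal O(n^{-1/4}),\qquad F=F^\mu+\mathcal M(\chi,h)+\mathcal O(n^{-1/2}). \tag{B4}$$

By (B3) and (B4), $|\theta|^2-|\theta^\mu|^2=\mathcal O(n^{1/4})$. The Efron–Stein inequality then yields

$$\operatorname{Var}F\le Cn,\qquad\operatorname{Var}|\theta|^2\le Cn^{3/2}. \tag{B5}$$

**Step 2: the cavity field is Gaussian.** Take a sequence of mixed systems with $\mathbb E|\theta|^2/n\to q$, and let $X$ be a fresh block of either type. We claim that, for each $\eta\in\mathbb R^r$,

$$\mathbb E\big[e^{i\eta\cdot X^\top\theta}\,\big|\,\mathbf X\big]\to e^{-q\,\eta^\top K\eta/2}\quad\text{in }L^2. \tag{B6}$$

Reversing all labels preserves the law of the system and reverses $\theta$, so $\mathbb E\theta=0$. Let $\mathbb E_\mu$ denote expectation given $X_1,\dots,X_\mu$. Put

$$d_\mu=(\mathbb E_\mu-\mathbb E_{\mu-1})\Delta_\mu,\qquad d=\sum_\mu d_\mu,\qquad\Gamma=\sum_\mu d_\mu d_\mu^\top.$$

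Since $(\mathbb E_\mu-\mathbb E_{\mu-1})\theta^\mu=0$, (B4) and orthogonality of martingale differences give $\mathbb E|\theta-d|^2\le Cn^{1/2}$. In particular, $X^\top(\theta-d)\to0$ in $L^2$.

We have $d_\mu=\mathcal O(1)$, and $d_{<\mu}:=\sum_{\nu<\mu}d_\nu=\mathcal O(n^{1/2})$ by Burkholder's inequality. Applying (B3) to vectors determined by earlier blocks gives

$$d_\nu\cdot d_\mu=\mathcal O(n^{-1/2})\quad(\nu<\mu),\qquad d_{<\mu}\cdot d_\mu=\mathcal O(1).$$

The first estimate gives $\mathbb E\|\Gamma\|_F^2\le Cn$. The second shows that the martingale $|d|^2-\operatorname{tr}\Gamma=2\sum d_{<\mu}\cdot d_\mu$ has second moment at most $Cn$. With (B5), $\operatorname{tr}\Gamma/n\to q$ in probability.

Split $\Gamma=\Gamma'+\Gamma''$, where $\Gamma''$ carries the eigenvalues above a level $B$. Then $\mathbb E\operatorname{tr}\Gamma''\le Cn/B$, so $\mathbb E\|X^\top\Gamma''X\|\le C/B$. Apply (B2) to $\Gamma'$, let $n\to\infty$, and then let $B\to\infty$. This shows that $X^\top\Gamma X\to qK$ in probability. For an independent copy $X'$ of $X$, we also have

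$$\mathbb E\|X^\top\Gamma X'\|_F^2\le Cn^{-2}\,\mathbb E\|\Gamma\|_F^2\to0.$$

Now fix $\eta,\eta'$ and put $Z_\mu=(X\eta+X'\eta')\cdot d_\mu$. These are martingale differences for the filtration that reveals $X,X'$ first and then the blocks in order. They are $\mathcal O(n^{-1/2})$, so $\mathbb E\max_\mu Z_\mu^2\to0$. Moreover,

$$\sum_\mu Z_\mu^2\to q(\eta^\top K\eta+\eta'^\top K\eta')\quad\text{in probability}.$$

These two conditions imply that $\sum Z_\mu$ is asymptotically centered normal with that variance, by the martingale central limit theorem [25, Thm. 3.2]. The choices $\eta'=0$ and $\eta'=-\eta$ give the limiting mean and mean squared modulus of the left side of (B6). This proves (B6).

**Step 3: replacement.** Replace the original blocks by Gaussian ones, one at a time. For each $n$, choose the replacement that changes $\mathbb EF$ the most. The two systems involved have the same $F^\mu$, $\theta^\mu$ and $H$.

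Every subsequence has a further subsequence along which $\ell_\mu$ is fixed, $\mathbb E|\theta^\mu|^2/n\to q$, and $n^{-1}\operatorname{tr}H^{-1}$ converges in law to some $\bar\chi\in[0,1]$. Apply (B2), and apply (B6) to the system without $\mu$. For either type of block, $(\chi,h)$ converges in law to $(\bar\chi K,\sqrt q\,T)$, with $T\sim N(0,K)$ independent of $\bar\chi$.

Since $\mathcal M=\mathcal O(1)$, its two means have the same limit. By (B4), each replacement changes $\mathbb EF$ by $o(1)$, uniformly. Hence $\mathbb EF-\mathbb EF^G=o(n)$, and (B5) completes the proof. ∎

## APPENDIX C: SPARSE COMBINATIONS OF MANIFOLD POINTS

The first lemma adapts the halving argument of [23] to blocks of dependent vectors.

**Lemma 3.** *Fix $0<\varepsilon\le1/4$. Let $(z_{\mu,t})_{t\le R}$, $\mu\le P$, be independent families of random vectors with $\|a\cdot z_{\mu,t}\|_p\le C_p|a|$ for all $p$ and $a$. Put $B=\max|z_{\mu,t}|+\sqrt P R^\varepsilon$. For large $P$, with probability at least $1-C/(PR)$, the following holds. For all $z_\mu\in\operatorname{conv}\{z_{\mu,t}\}_t$ and all $\lambda\in\mathbb R^P$ with at most $s$ nonzero entries,*

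$$\Big|\sum\lambda_\mu z_\mu\Big|\le CB|\lambda|,\qquad\Big|\sum_{\mu\ne\nu}\lambda_\mu\lambda_\nu\,z_\mu\cdot z_\nu\Big|\le C(s/P)^{1/4}B^2|\lambda|^2.$$

*The constant $C$ depends only on $\varepsilon$ and the $C_p$.*

*Proof.* By convexity in each $z_\mu$, it suffices to take $z_\mu=z_{\mu,t_\mu}$. Let $\mathcal U_I$ be the set of vectors $\sum_{\mu\in I}\lambda_\mu z_{\mu,t_\mu}$ with $|\lambda|\le1$. Define

$$A_s=\sup\{|u|:u\in\mathcal U_I,\ |I|\le s\},$$

$$Q_s=\sup\{u\cdot u':u\in\mathcal U_I,\ u'\in\mathcal U_{I'},\ I\cap I'=\emptyset,\ |I|,|I'|\le s\},$$

with $Q_0=0$. Averaging over all splittings of the support bounds the off-diagonal sum by $4Q_s|\lambda|^2$. Hence

$$A_s^2\le\max|z_{\mu,t}|^2+4Q_s. \tag{C1}$$

Fix $1\le s\le P$. For each $|I|\le s$ and each choice of $(t_\mu)_{\mu\in I}$, let $\lambda$ run over an $(s/P)$-net of the unit ball of $\mathbb R^I$. The number of resulting vectors $u_0$ is at most

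$$(eP/s)^sR^s(3P/s)^s\le(3PR/s)^{2s}.$$

Call $\nu\notin I$ *bad* for $u_0$ if $\max_t|u_0\cdot z_{\nu,t}|>\gamma_s|u_0|$, where $\gamma_s=C_1(PR/s)^\varepsilon$. Given the families in $I$, these events are independent, each with probability at most $\varpi=R(C_p/\gamma_s)^p$.

Take $p=13/\varepsilon$ and $C_1$ large, so that $4eP\varpi/s\le(3PR/s)^{-12}$. The probability of more than $s/4$ bad indices is then at most $(4eP\varpi/s)^{s/4}\le(3PR/s)^{-3s}$. Summing over $u_0$ and $s$ gives a failure probability at most $C/(PR)$. Assume from now on that no failure occurs.

Take $u,u'$ as in the definition of $Q_s$. Replace $u$ by its net vector $u_0$, at a cost of at most $(s/P)A_s^2$. Delete from $u'$ all indices that are not bad for $u_0$, at a cost of at most $\sqrt s\,\gamma_sA_s$. Repeat with the roles of the two vectors exchanged. This gives

$$Q_s\le Q_{\lfloor s/4\rfloor}+2\sqrt s\,\gamma_sA_s+2(s/P)A_s^2.$$

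Iterating and summing the geometric series,

$$Q_s\le C(s/P)^{1/4}\sqrt PR^\varepsilon A_s+C(s/P)A_s^2. \tag{C2}$$

For $s$ a small fixed fraction of $P$, (C1) and (C2) give $A_s\le CB$. Splitting a support into boundedly many such pieces gives $A_P\le CB$. Substitution in (C2) finishes the proof. ∎

Choose nested $2^{-j}$-nets $\mathcal S_j\subset\mathcal S$, $j\ge0$, with $|\mathcal S_j|\le C2^{mj}$. Let $\pi_j$ map each point to a nearest point of $\mathcal S_j$.

**Lemma 4.** *Under (H1)–(H3) and (2), there are $C,\delta>0$ such that, w.h.p., the following hold for all $\lambda\in\mathbb R^P$.*

*(a) For all $J\ge0$ and all $S_\mu\in\mathcal S$,*

$$\Big|\sum\lambda_\mu\big(\phi^\mu(S_\mu)-\phi^\mu(\pi_JS_\mu)\big)\Big|\le C2^{-J/2}\sqrt n\,|\lambda|.$$

*(b) For all $z_\mu\in\operatorname{conv}\phi^\mu(\mathcal S)$, we have $|\sum\lambda_\mu z_\mu|\le C\sqrt n|\lambda|$. If $\lambda$ has at most $\delta P$ nonzero entries, then also $|\sum\lambda_\mu z_\mu|\ge\frac12\sqrt{e_0n}\,|\lambda|$.*

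*Proof.* At level $j$, use the family of vectors $\psi=2^j(\phi^\mu(S)-\phi^\mu(S'))$ with $S\in\mathcal S_{j+1}$, $S'\in\mathcal S_j$ and $|S-S'|\le2^{1-j}$. Repeat entries so that its size is $R_j=C4^{mj}$.

By (H1), these vectors have uniformly bounded marginal moments, and $\||\psi|^2\|_p\le C_pn$. Combining this with (H2),

$$\big\||\psi|^2-\mathbb E|\psi|^2\big\|_p\le C_p\min(n,\,4^jn^{1-c})\le C_p2^{j/2}n^{1-c/4}.$$

Markov's inequality with large $p$ and a union bound show that, w.h.p., $|\psi|^2\le C2^jn$ for all $j$, $\mu$ and $\psi$.

Apply Lemma 3 at each level with $\varepsilon=1/(4m)$. The failure probabilities sum to $O(1/P)$, and $B\le C2^{j/2}\sqrt n$ at level $j$. Part (a) follows by summing the increments $\phi^\mu(\pi_{j+1}S_\mu)-\phi^\mu(\pi_jS_\mu)$ over $j\ge J$.

For (b), fix $J$ so that $C2^{-J/2}\le\sqrt{e_0}/4$ in (a). By (H2) and (H3), $n^{-1}\phi^\mu(S)\cdot\phi^\mu(S')\to K(S,S')$ in probability, uniformly over $\mu$ and $S,S'\in\mathcal S_J$. Every point of $\operatorname{conv}\phi^\mu(\mathcal S_J)$ therefore has squared norm between $(e_0-o(1))n$ and $Cn$.

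Apply Lemma 3 to these finite families. For small $\delta$, it gives (b) on the net, with $\frac34$ in place of $\frac12$. Part (a), which extends to convex combinations, transfers the bounds to all of $\mathcal S$. ∎

## APPENDIX D: PROOF OF THEOREM 1

**Below capacity.** Restricted lower bounds play a similar role in [17,19].

Let $\alpha<\alpha_K(\kappa)$, and choose $\kappa'>\kappa$ with $\alpha<\alpha_K(\kappa')$. Take $\mathcal S_J$ as the finite set, so that $\alpha_r\ge\alpha_K$. Consider

$$F=\min_a\big\{\tfrac n2|a|^2+\beta L_{\kappa'}(a)\big\}.$$

By Lemma 1(a), $F^G\le n/2$ w.h.p. By Lemma 2, there is then w.h.p. a vector $a$ with $|a|\le1+o(1)$ and $L_{\kappa'}(a)\le n/\beta$. Define its violations on the full manifolds by

$$v_\mu=\max_{S\in\mathcal S}\,[\kappa'-y^\mu a\cdot\phi^\mu(S)]_+.$$

Lemma 4(a) and duality give $|v|\le\sqrt{n/\beta}+C2^{-J/2}\sqrt n$. For any $\varepsilon>0$, we can fix $J$ and $\beta$ so that $|v|\le\varepsilon\sqrt n$ w.h.p.

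Let $u$ be the point nearest the origin in the convex hull of all the labeled manifolds. Write $u=\sum\lambda_\mu y^\mu z_\mu$, where $\lambda$ is a probability vector and $z_\mu\in\operatorname{conv}\phi^\mu(\mathcal S)$.

Split $\lambda=\lambda'+\lambda''$, where $\lambda'$ keeps the $s=\lfloor\delta P\rfloor$ largest entries. Then $|\lambda''|\le s^{-1/2}$, and Lemma 4(b) gives

$$|u|\ge\tfrac12\sqrt{e_0n}\,|\lambda'|-C\sqrt{n/s}.$$

Hence $|\lambda|\le C(1+|u|)/\sqrt n$, with $C$ independent of $\varepsilon$. It follows that

$$(1+o(1))|u|\ge a\cdot u\ge\kappa'-|v||\lambda|\ge\kappa'-C\varepsilon(1+|u|).$$

For small $\varepsilon$, this forces $|u|>\kappa$. The unit vector $u/|u|$ solves (1) strictly.

**Above capacity, $\kappa>0$.** Choose a finite set and $0<\kappa'<\kappa$ with $\alpha>\alpha_r(\kappa')$. In the Gaussian model, w.h.p., $L_\kappa(a)\ge cn$ whenever $|a|\le\kappa/\kappa'$. For small $|a|$, this follows from $\sqrt{L_\kappa(a)}\ge\kappa\sqrt{Pr}-C\sqrt n|a|$, by the operator norm bound for Gaussian matrices. For the remaining $a$, it follows from Lemma 1(b).

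Thus, for large $\beta$, the Gaussian minimum of $\frac n2|a|^2+\beta L_\kappa(a)$ is at least $(\kappa/\kappa')^2n/2$. By Lemma 2, the original minimum exceeds $n/2$ w.h.p. A solution of (1) would make it at most $n/2$.

**Above capacity, $\kappa=0$.** We use the small-ball method [24].

Choose a finite set containing $\mathcal S_*$ with $\alpha>\alpha_r(0)$. Split the manifolds into a first group, whose load still exceeds $\alpha_r(0)$, and a second group of size at least $cn$. Let $L^{(1)}_0$ be the loss of the first group, and let $\mathcal C$ be the cone where it vanishes. For $i\le r$, put

$$g_i=\sum_{\mu\text{ in group 2}}z_i^\mu,\qquad\Omega_i=\max_{a\in\mathcal C,\ |a|\le1}a\cdot g_i.$$

Apply Lemma 2, with linear losses on the second group, to

$$F=\min_a\big\{\tfrac n2|a|^2+\beta L_0^{(1)}(a)-a\cdot g_i\big\}.$$

In the Gaussian model, $|g_i|\le Cn$ w.h.p., so Lemma 1(b) gives $F^G\ge-Cn/\beta$. In the original model, restricting to $\mathcal C$ gives $F\le-\Omega_i^2/(2n)$. Since $\beta$ is arbitrary, $\Omega_i/n\to0$ in probability. As $\mathbb E|g_i|^2\le Cn^2$, we get $\mathbb E\Omega_i=o(n)$.

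Condition on the first group. Symmetrization and the contraction inequality give

$$\mathbb E\max_{a\in\mathcal C,\ |a|\le1}\ \sum_{\mu\text{ in group 2}}\Big(\mathbb E[-a\cdot z_i^\mu]_+-[-a\cdot z_i^\mu]_+\Big)\le2\,\mathbb E\Omega_i=o(n). \tag{D1}$$

The maximum in (D1) is nonnegative, since $0\in\mathcal C$. By (H4), (H1) and Hölder's inequality, every unit vector $a$ has an index $i$ with

$$\mathbb E[-a\cdot z_i^\mu]_+=\tfrac12\mathbb E|a\cdot\phi(S_i)|\ge c.$$

A solution of (1) would therefore make one of the $r$ maxima in (D1) at least $cn$. By Markov's inequality, this has probability $o(1)$. ∎

## APPENDIX E: POLYNOMIAL READOUTS

We verify (H1)–(H4) for forms of degree $k$. We use Gaussian hypercontractivity: a polynomial $g$ of degree at most $L$ satisfies $\|g\|_p\le(p-1)^{L/2}\|g\|_2$.

**(H1) and (H4).** For a form $f$, we have $\|f(US)\|_2=|S|^k\|f\|$. This gives (H4), since (2) excludes $S=0$. The map $S\mapsto f(US)$ is an $L^2$-valued polynomial of degree $k$ in $m$ variables, bounded by $\|f\|$ on the unit ball. Its Lipschitz constant on $\mathcal S$ is therefore at most $C\|f\|$. Hypercontractivity gives (H1).

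**(H2).** Any polynomial $g$ of degree at most $k$ satisfies $\sum_i\|\partial_ig\|_2^2\le k\|g\|_2^2$. Expanding each derivative in the orthonormal Hermite basis $H_\beta$ and applying Cauchy–Schwarz gives

$$|\nabla g(x)|^2\le k\|g\|_2^2\,\Lambda(x),\qquad\Lambda=\sum_{|\beta|<k}H_\beta^2,\qquad\|\Lambda\|_2\le CN^{k-1}.$$

Differentiate $Y=\phi(S)^\top A\phi(S')$ one factor at a time. With $\hat S=S/|S|$, the bound above and (H1) give

$$|\nabla_UY|^2\le C\Lambda(U\hat S)|\phi(S')|^2+C\Lambda(U\hat S')|\phi(S)|^2.$$

The Gaussian Poincaré inequality yields $\operatorname{Var}Y\le CN^{k-1}n\le Cn^{2-1/k}$. Hypercontractivity gives (H2) with $c=1/(2k)$.

**(H3).** Let $f$ be a harmonic form of degree $k$. The mean value property gives

$$\mathbb E[f(U\hat S)\mid U\hat S']=(\hat S\cdot\hat S')^kf(U\hat S').$$

Thus $f$ lies in the $k$th Gaussian chaos and is orthogonal to all polynomials of lower degree. For any polynomial $g$ of degree at most $k$, with degree-$k$ homogeneous part $g_k$, it follows that

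$$\mathbb E\,f(US)g(US')=(S\cdot S')^k\,\mathbb E\,f(x)g_k(x). \tag{E1}$$

Harmonic forms have codimension $O(N^{k-1})$. By (E1), the matrix in (H3) has rank $O(N^{k-1})=o(n)$. Its operator norm is bounded by (H1), so (H3) holds. Theorem 1 now applies.

**Lower-degree terms.** At $\kappa=0$, admitting all polynomials of degree at most $k$ can only help, and it multiplies $n$ by $1+o(1)$. So only the upper bound on capacity needs proof, and for that we may assume $\mathcal S$ is finite.

Use the inner product $\sum_{S\in\mathcal S}\mathbb Ef(US)g(US)$. Then (H4) is immediate, and (H1) follows from hypercontractivity. The proof of (H2) is unchanged. Equation (E1) gives (H3) with the kernel $(S\cdot S')^k/\sum_{S''\in\mathcal S}|S''|^{2k}$. A constant factor in the kernel does not change $\alpha_K(0)$. This proves Theorem 2. ∎

## APPENDIX F: RANDOM LAYERS

Let $W$ have rows $w_j$, and put $G_\ell=((w_i\cdot w_j)^\ell)_{i,j}\succeq0$. With probability tending to one,

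$$\rho:=\max_{i\ne j}|w_i\cdot w_j|\le N^{-1/3}\le n^{-1/(3k)},\qquad\|G_k-I\|_F^2=o(n).$$

The first bound follows from concentration on the sphere. The second follows from $\mathbb E\|G_k-I\|_F^2\le Cn^2/N^k$. Fix any sequence of weights with these properties.

For $\ell\ge6k$ we have $\|G_\ell-I\|\le n\rho^\ell\le1/n$. Some such $c_\ell$ is nonzero, so

$$\Sigma:=\sum_\ell c_\ell^2G_\ell\succeq cI.$$

In an orthonormal basis, the features are $\phi(S)=\Sigma^{-1/2}\sigma(WUS)$. They satisfy $\mathbb E\phi(S)\phi(S)^\top=I$, which is (H4). Condition (2) holds because $|\int S^{\otimes\ell}d\nu|\ge(\min_{\mathcal S}S_m)^\ell$ for each $\ell$.

**(H3).** Put $t=S\cdot S'$ and $K=K_k(S,S')$. By (5), $\sum_{\ell\ge k}c_\ell^2(t^\ell-K)=0$. The matrix in (H3) is therefore

$$\Sigma^{-1/2}\Big[\sum_{\ell<k}c_\ell^2(t^\ell-K)G_\ell+\sum_{\ell\ge k}c_\ell^2(t^\ell-K)(G_\ell-I)\Big]\Sigma^{-1/2}.$$

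The first sum has rank $O(N^{k-1})=o(n)$. Its contribution has bounded operator norm, since $c_\ell^2G_\ell\preceq\Sigma$. The second sum contributes Frobenius norm $o(\sqrt n)$, since $\|G_\ell-I\|_F\le\|G_k-I\|_F$ for $\ell\ge k$. Both contributions have nuclear norm $o(n)$.

**(H1).** Fix an even $p$ and an integer $L\ge3kp/2$. Put $b=\Sigma^{-1/2}a$, so that $|b|\le C|a|$, and put $\xi_j=U^\top w_j\in\mathbb R^m$. We must bound $\sum_jb_jg(\xi_j)$ in $L^p$, where

$$g(\xi)=\sigma(\xi\cdot S)\qquad\text{or}\qquad g(\xi)=\frac{\sigma(\xi\cdot S)-\sigma(\xi\cdot S')}{|S-S'|}.$$

In both cases $|g(\xi)|\le C(1+|\xi|)$. The component $g_\ell$ of Hermite degree $\ell$ satisfies $\|g_\ell\|_2^2\le(\ell+1)c_\ell^2$, because $1-t^\ell\le\ell(1-t)$ and $|S-S'|^2=2(1-t)$.

The components of degree below $L$ contribute a polynomial in $U$, whose second moment is

$$\sum_{\ell<L}\|g_\ell\|_2^2\,b^\top G_\ell b\le L\,b^\top\Sigma b=L|a|^2.$$

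Hypercontractivity bounds its $L^p$ norm.

For the remaining components, put $Z_j=g_{\ge L}(\xi_j)$. All moments of $Z_j$ are uniformly bounded. Expand $\mathbb E(\sum b_jZ_j)^p$. Terms in which every index occurs at least twice contribute at most $C|b|^p$ in total.

Suppose instead that some index $j$ occurs exactly once. The projection of $w_j$ on the span of the other weights in that term has length at most $C\rho$. By Mehler's formula, the conditional expectation of $Z_j$ given the other $\xi$'s in the term has $L^2$ norm at most $(C\rho)^L\|g\|_2$. All such terms together contribute at most

$$C\rho^L|b|_1^p\le C\rho^Ln^{p/2}|b|^p\le C|b|^p.$$

This proves (H1).

**(H2).** Gershgorin's theorem gives $\|W\|^2\le1+n\rho\le2n^{1-1/(3k)}$. Since $\sigma$ is Lipschitz and $\Sigma^{-1/2}$ is bounded,

$$|\nabla_UY|\le C\|W\|\big(|\phi(S)|+|\phi(S')|\big).$$

The Gaussian inequality $\|Y-\mathbb EY\|_p\le C_p\||\nabla Y|\|_p$ and (H1) give (H2) with $c=1/(6k)$.

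Theorem 1 applies to every such sequence of weights, which proves Theorem 3. ∎
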